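\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Parity of HOMFLYPT homology for cables of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the triply graded Khovanov--Rozansky homology of every algebraic cable of a torus knot with at most four strands is supported in even homological degrees. The same holds for the link of every irreducible plane curve singularity of multiplicity at most nine. For four strands we do not exhibit a filtration with even subquotients. We show instead that an odd class would survive arbitrarily many full twists of the cable, and would therefore appear in the column-colored homology of the torus knot, which is even.
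\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible plane curve singularity meets a small sphere in a knot. The knots that arise in this way are called \textit{algebraic}. They are iterated cables of positive torus knots, and much of the geometry of the singularity can be read from their invariants. This paper concerns the triply graded homology $\HHH$ of Khovanov and Rozansky (\cite{KR08}, \cite{Kh07}), which categorifies the HOMFLYPT polynomial.

Oblomkov--Rasmussen--Shende \cite{ORS18} proposed a description of $\HHH$ for algebraic knots in terms of Hilbert schemes of the curve, and Cherednik--Danilenko \cite{CD16} proposed one in terms of double affine Hecke algebras. These proposals led to the expectation that algebraic knots are \textit{parity}: after an overall shift, their homology vanishes in all odd homological degrees.

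\subsection{The Parity Problem}

Let $m,n\geq 1$ be coprime. We write $T(m,n)_{p,\,pmn+s}$ for the cable of the torus knot $T(m,n)$ with $p$ strands and meridional parameter $pmn+s$, where $\gcd(p,s)=1$. This cable is algebraic whenever $s\geq 1$.

Parity for positive torus knots and links was proved by Elias--Hogancamp, Mellit, and Hogancamp--Mellit (\cite{EH19}, \cite{Mel22}, \cite{HM19}). Caprau--Gonz\'alez--Hogancamp--Mazin \cite{CGHM24} extended it to a family of Coxeter knots that contains the cables with $s=1$. To our knowledge, these are the only families of algebraic knots for which parity has been established. The geometric counterpart of parity is an affine paving of the compactified Jacobian. Such pavings were constructed by Gorsky--Mazin--Oblomkov \cite{GMO22} for $s=1$, and by Piontkowski \cite{Pio07} for the $2$-cables of $T(2,n)$, $T(3,4)$ and $T(3,5)$.

On the other hand, parity is now known to fail in general. The recent counterexample \cite{Ctr26} is an $8$-strand cable of $T(4,7)$, of multiplicity $32$. This leaves the problem of deciding for which $p$ all algebraic $p$-cables of torus knots are parity, a question that was open even for $p=2$. We answer it for $p\leq 4$. All homology is taken with rational coefficients.

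\begin{theorem}\label{thm:main}
Let $m,n\geq 1$ be coprime, let $p\in\{2,3,4\}$, and let $s\geq -1$ be coprime to $p$. Then $T(m,n)_{p,\,pmn+s}$ is parity.
\end{theorem}

Our proof also applies to algebraic $2$-cables of $2$-cables, which have three Puiseux pairs. This gives the following.

\begin{theorem}\label{thm:mult}
The link of every irreducible plane curve singularity of multiplicity at most $9$ is parity.
\end{theorem}

The proofs are effective: they express the Poincar\'e series of these knots through the recursion of \cite{HM19}. See Remark \ref{rem:effective}.

\begin{example}
For the cables $T(2,3)_{2,\,11+2j}$ of the trefoil, $j\geq 0$, the proof gives a filtration with one subquotient of one kind and $j$ of another. By the recursion of \cite{HM19}, their reduced homologies in Hochschild degree zero have dimensions $19$ and $4$. The total is $19+4j$. For $j=1$ this is $23$, the Euler characteristic of the compactified Jacobian of the curve $(u^4,u^6+u^7)$ found in \cite{Pio07}.
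\end{example}

\subsection{Parity via Two Projectors}

Fix $T(m,n)$. For a complex $X$ of Soergel bimodules on $p$ strands, let $\Phi(X)$ be the homology obtained by inserting $X$ into the $p$-fold parallel of $T(m,n)$. The method of \cite{EH19} and \cite{HM19} is to filter a complex so that every subquotient has even homology. For $p\leq 3$ this works directly, with subquotients that contain one finite row projector.

For $p=4$ we meet subquotients containing two projectors, and we have no reason to expect these to be even. We therefore argue in the opposite direction. Starting from the pattern of the cable, we make an infinite sequence of crossing changes $\beta_i\rightsquigarrow\beta_{i+1}$, six of which add a full twist. Each gives an exact sequence
\[
\Phi(\beta_{i+1})^{\ev}\longrightarrow\Phi(Y_i)^{\ev}\longrightarrow\Phi(\beta_i)^{\odd}\longrightarrow\Phi(\beta_{i+1})^{\odd}.
\]
We prove that the first map is onto, without computing $\Phi(Y_i)$. The even classes of $Y_i$ turn out to be images of classes of two fixed braids under morphisms on four strands. Lifting these morphisms is a problem in which $m$ and $n$ play no role.

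It follows that odd classes never die along the sequence. By work of Abel--Hogancamp \cite{AH17}, powers of the full twist converge to a column projector. By a theorem of Conners \cite{Con23}, the resulting colored homology of $T(m,n)$ is even. Hence there are no odd classes.

\subsection{Outlook}

\subsubsection{Five to Seven Strands}
Theorem \ref{thm:main} and \cite{Ctr26} show that the smallest $p$ for which parity fails lies between $5$ and $8$. We do not determine it. Section \ref{sec:cabling} and \S\ref{sec:lifting} apply to every $p$, but the remaining computations are specific to $p\leq 4$.

\subsubsection{Comparison with Geometry}
We do not identify our Poincar\'e series with those of \cite{ORS18} or \cite{CD16}, though we expect them to agree. In the picture of Gorsky--Negu\c{t}--Rasmussen \cite{GNR21}, the tameness condition of Section \ref{sec:tame} should correspond to a bound on Tor amplitude over the Hilbert scheme of $p$ points in the plane. That picture is not used in the proofs.

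\subsection{Structure}

Section \ref{sec:background} fixes conventions and states the results we quote. Section \ref{sec:cabling} defines $\Phi$, produces a supply of even patterns, and treats the limit of many full twists. Section \ref{sec:tame} contains the lifting arguments. Theorems \ref{thm:main} and \ref{thm:mult} are proved in Section \ref{sec:applications}. Appendix \ref{app:braids} collects some identities in $Br_4$.

\section{Categorical Background}\label{sec:background}

\subsection{Rouquier Complexes}\label{sec:rouquier}

Let $R=\QQ[x_1,\dots,x_k]$ and $B_i=R\otimes_{R^{s_i}}R$. We write $x_i$ and $x_i'$ for the left and right actions on a bimodule. Let $\KK_k$ be the bounded homotopy category of Soergel bimodules on $k$ strands. The product $XY=X\otimes_RY$ is pictured with $X$ above $Y$, and $\sqcup$ denotes horizontal juxtaposition. We regard $\KK_k$ as acting on the first $k$ strands of $\KK_{k+1}$.

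\textit{All shifts in the quantum grading are suppressed.} Homological shifts follow the rule $X[1]^d=X^{d+1}$. A braid and its Rouquier complex \cite{Rou04} are denoted by the same symbol, with the normalization
\[
\sigma_i=(B_i\xrightarrow{\ \mathrm{unzip}\ }\underline{R}),\qquad
\sigma_i^{-1}=(\underline{R}\xrightarrow{\ \mathrm{zip}\ }B_i).
\]
The underlined terms are in degree zero. Let $\iota\colon R\to\sigma_i$ be the inclusion. If $XB_i\simeq 0$, then $\iota$ induces an equivalence $X\simeq X\sigma_i$.

We write $\Omega_k$ for the full twist and $J_k=\sigma_{k-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{k-1}$, so that $\Omega_k=\Omega_{k-1}J_k$. Let $\chi_{M,N}\in Br_{M+N}$ be the cabled positive crossing in which the left $M$ strands at the bottom pass over the other $N$. We use two standard facts. First,
\begin{equation}\label{eq:slide}
\chi_{M,N}(X\sqcup Y)\simeq(Y\sqcup X)\chi_{M,N}
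\end{equation}
when $X$ and $Y$ are products of braids and bimodules $B_i$. Second, the variables at the two ends of a strand of a braid act by homotopic maps.

We have $\sigma_i^2\simeq(B_i\to B_i\to\underline{R})$, and applying $\mathrm{Hom}(R,-)$ gives $R\xrightarrow{0}R\xrightarrow{x_i-x_{i+1}}R$. The two generators of its homology are morphisms
\[
a\colon R[2]\to\sigma_i^2,\qquad b\colon R\to\sigma_i^2 .
\]
Each spans the space of morphisms of its bidegree. On two strands, set
\[
K:=\Cone(a),\qquad S:=\Cone(b)\,\sigma_1^{-1}.
\]
Then $KB_1\simeq B_1K\simeq 0$, while $\Cone(b)$ and $S$ are equivalent to complexes of copies of $B_1$. In particular $SK\simeq 0$, so $S\sigma_1^2\simeq S[2]$. Up to even shifts, we obtain distinguished triangles
\begin{align}
\sigma_1^{j-2}&\longrightarrow\sigma_1^j\longrightarrow K &&(j\in\mathbb{Z}),\label{eq:K}\\
\sigma_1^{j-2}&\longrightarrow\sigma_1^j\longrightarrow S &&(j\text{ odd}).\label{eq:S}
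\end{align}

For $Z\in\KK_2$, let $Z_{(i)}$ denote $Z$ placed on strands $i$ and $i+1$. By uniqueness of $a$ and $b$, if a braid $g$ satisfies $g\sigma_ig^{-1}=\sigma_j$, then $gZ_{(i)}g^{-1}\simeq Z_{(j)}$ for $Z=K$ and $Z=S$.

\subsection{Hochschild Cohomology}\label{sec:hh}

Let $\HHH(X)$ be the homology of the complex obtained by applying Hochschild cohomology to each term of $X$. It takes distinguished triangles to long exact sequences, and $\HHH(XY)\cong\HHH(YX)$ naturally. Its part in Hochschild degree zero is
\[
h(X):=\bigoplus_d\mathrm{Hom}_{\KK_k}(R,X[d]),
\]
where morphisms of all quantum degrees are allowed. The superscripts $d$, $\ev$ and $\odd$ always refer to homological degree. A graded space is \textit{even} if its odd part vanishes.

For $X\in\KK_k$, the Markov moves (\cite{Kh07}; \cite[\S3]{Hog18}) give
\begin{equation}\label{eq:markov}
\HHH(X\sigma_k)\cong\HHH(X),\qquad h(X\sigma_k^{-1})=0,\qquad h(X\sqcup 1)\cong h(X)[x_{k+1}].
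\end{equation}
The first isomorphism preserves the homological and Hochschild degrees. The same statements hold for a strand added on the left.

We will also use the \textit{cabled Markov move}. Suppose that the outermost $l$ positions on one side are involved only in a single factor $\chi_{l,l}$. Then they may be deleted, and that factor replaced by $\Omega_l$, without changing $\HHH$. Indeed, after closing $j<l$ strands, the factor has become the positive permutation braid reversing three blocks of sizes $l-j,j,l-j$, with a full twist on the middle block. This braid can be written with exactly one occurrence of the outermost generator, so \eqref{eq:markov} applies again.

\subsection{Row Projectors}

The finite row projectors are constructed in \cite{Hog18}; see also \cite{EH19} and \cite{HM19}.

\begin{theorem}\label{thm:row}
There are complexes $K_l\in\KK_l$, with $K_1=R$ and $K_2=K$, such that:
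\begin{enumerate}
\item $K_lB_i\simeq B_iK_l\simeq 0$ for $i<l$. Hence $K_lg\simeq gK_l\simeq K_l$ for all $g\in Br_l$.
\item $K_l$ slides through crossings, in the sense of \eqref{eq:slide}.
\item Up to even shifts, there is a distinguished triangle
\begin{equation}\label{eq:JM}
K_l\longrightarrow K_lJ_{l+1}\longrightarrow K_{l+1}.
\end{equation}
\end{enumerate}
\end{theorem}

Let $v\in\{0,1\}^M$ and $w\in\{0,1\}^N$ each contain $l\geq 1$ ones. A \textit{shuffle} is a positive permutation braid that preserves the order within each of two complementary sets of strands. Reading upwards, let $\alpha_v\in Br_M$ be the shuffle taking the last $l$ positions to the ones of $v$. Let $\alpha'_w\in Br_N$ be the shuffle taking the ones of $w$ to the last $l$ positions. For $X\in\KK_l$ put
\[
C(v,w;X):=(1_{N-l}\sqcup\alpha_v)\,(\chi_{M-l,N-l}\sqcup X)\,(1_{M-l}\sqcup\alpha'_w).
\]

\begin{theorem}[Hogancamp--Mellit, {\cite[Theorem 3.5]{HM19}}]\label{thm:HM}
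$\HHH(C(v,w;K_l))$ is even for all $v$ and $w$.
\end{theorem}

Some conventions include in $K_l$ an extra Koszul factor $(R\xrightarrow{x_1}\underline{R})$. Evenness for that version implies Theorem \ref{thm:HM} as stated, since it forces $x_1$ to act surjectively on the odd part, which is bounded below in quantum degree.

\subsection{Column Projectors}

Let $B_{w_0}=R\otimes_{R^{\mathfrak{S}_p}}R$. Let $L\in\KK_p$ be the Koszul complex of $x_2-x_2',\dots,x_p-x_p'$ on $B_{w_0}$, placed in degrees $0,\dots,p-1$. The following is the dual form of the projector of \cite{AH17}.

\begin{theorem}[Abel--Hogancamp]\label{thm:AH}
There is a complex $P=L\otimes\QQ[u_2,\dots,u_p]$, where each $u_i$ has homological degree $2$, whose differential is that of $L$ plus terms linear in the $u_i$. There is a chain map $R\to P$ whose cone $Z$ satisfies $B_{w_0}Z\simeq 0$.
\end{theorem}

The complex $L$ slides through crossings, and absorbs pure braids up to an even shift. More generally, $L\omega$ is equivalent to the twist of $L$ by the permutation of $\omega\in Br_p$, shifted by the exponent sum of $\omega$. See \cite{AH17} and \cite[\S4.7]{Con23}.

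\begin{theorem}[Conners, {\cite[\S5.1]{Con23}}]\label{thm:column}
Let $m,n\geq 1$ be coprime, $v=1^p0^{p(m-1)}$ and $w=1^p0^{p(n-1)}$. If the permutation of $\omega\in Br_p$ is a $p$-cycle, then $\HHH(C(v,w;L\omega))$ is even.
\end{theorem}

\begin{remark}
The theorem in \cite{Con23} concerns $y$-ified homology, for arbitrary $v$, $w$ and permutations. In our case the closure has one component. All the variables $y_i$ are then identified, the deformation terms vanish, and the $y$-ified homology is $\HHH\otimes\QQ[y]$. In \cite{Con23} the term $B_i$ of a crossing lies in degree zero, and the homology lies in degrees congruent to $k-1$ modulo $2$, where $k$ is the total number of strands. Our normalization differs by the total exponent sum. This is also congruent to $k-1$, because the total permutation is a $k$-cycle.
\end{remark}

\section{The Cabling Functor}\label{sec:cabling}

\subsection{Patterns}

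Fix coprime $m,n\geq 1$ and $p\geq 2$. Put $M=pm$, $N=pn$, $\Omega=\Omega_p$ and $\delta=\sigma_1\cdots\sigma_{p-1}$.

\begin{definition}
A \textit{pattern} is an object $X\in\KK_p$. We set
\[
\Phi(X)=\Phi_{m,n}(X):=\HHH\big(\chi_{M,N}\,(1_M\sqcup X\sqcup 1_{N-p})\big),
\]
and call $X$ \textit{even} if $\Phi(X)$ is even.
\end{definition}

The closure of $\chi_{m,n}$ is $T(m,n)$, with blackboard framing $mn$. So for a braid $\beta$, the space $\Phi(\beta)$ is the homology of the satellite of $T(m,n)$ with pattern $\beta$ in this framing. In particular, $\Phi(\delta^s)$ is the homology of $T(m,n)_{p,\,pmn+s}$. By the long exact sequence, an extension of even patterns is even.

\begin{lemma}\label{lem:basic}
Let $X$ be a pattern and $g\in Br_p$.
\begin{enumerate}
\item $\Phi(gXg^{-1})\cong\Phi(X)$, naturally in $X$.
\item $\Phi(XB_i)\cong\Phi(B_iX)$.
\item The endomorphism $x_i-x_i'$ of $X$ induces zero on $\Phi(X)$.
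\item For $r\geq 1$, $h(\Omega^rg)$ is the part of $\Phi_{1,r}(g)$ in Hochschild degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), conjugate by $g\sqcup\dots\sqcup g\in Br_{M+N}$, which commutes with $\chi_{M,N}$. The $p$ strands leaving the top of $X$ run parallel along the knot and return to the bottom of $X$ in the same order. Moving $B_i$ or $x_i$ along them, by \S\ref{sec:rouquier} and the trace property, gives (2) and (3). For (4), slide $g$ to the first $p$ strands and apply the cabled Markov move $r$ times on the right.
\end{proof}

We write $X\sim Y$ if $X$ and $Y$ agree up to homotopy equivalence, conjugation by a braid, and an even shift. Evenness of $\Phi(X)$ and of $h(X)$ depends only on the class of $X$ under $\sim$.

\subsection{Shuffled Projectors}

Let $\mathrm{Sh}_l\subset Br_p$ be the set of shuffles taking the first $l$ positions at the bottom to some $l$ positions at the top. Write $\bar\mu$ for the word $\mu$ read backwards.

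\begin{proposition}\label{prop:shuffle}
\begin{enumerate}
\item For $1\leq l\leq p$ and $\mu,\nu\in\mathrm{Sh}_l$, the pattern $K_l(\bar\nu\mu)^{-1}$ is even.
\item If the permutation of $\omega\in Br_p$ is a $p$-cycle, then $L\omega$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $v\in\{0,1\}^M$ and $w\in\{0,1\}^N$ have their ones at the top positions of the $l$ strands moved by $\nu$ and $\mu$, respectively. With $M'=M-l$ and $N'=N-l$, we have
\[
\chi_{M',l}=\bar\nu\,\alpha_v,\qquad \chi_{l,N'}=\alpha'_w\,\mu .
\]
Our pattern is conjugate to $\bar\nu^{-1}K_l\mu^{-1}$. Slide $\bar\nu^{-1}$ up through $\chi_{M,N}$, around the closure, and up through $\chi_{M,N}$ again. This identifies its homology with $\HHH$ of
\[
(1_N\sqcup\bar\nu^{-1})\,\chi_{M,N}\,(1_M\sqcup K_l\mu^{-1}),
\]
where identity strands on the right are omitted. Now
\[
\chi_{M,N}=(1_l\sqcup\chi_{l,N'})\,(\chi_{l,l}\sqcup\chi_{M',N'})\,(1_l\sqcup\chi_{M',l}).
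\]
The first $l$ positions are involved only in $\chi_{l,l}$. The cabled Markov move and the cabled braid relation therefore replace $\chi_{M,N}$ by
\[
\chi_{l,N'}\,(\Omega_l\sqcup\chi_{M',N'})\,\chi_{M',l}
=(1_{N'}\sqcup\chi_{M',l})\,(\chi_{M',N'}\sqcup\Omega_l)\,(1_{M'}\sqcup\chi_{l,N'}).
\]
Sliding $K_l$ through $\chi_{l,N'}$, we arrive at $C(v,w;\Omega_lK_l)\simeq C(v,w;K_l)$. Theorem \ref{thm:HM} applies.

(2) The same computation with $l=p$ and $\mu=\nu=1$ leads to $C(v,w;\Omega L\omega)$, and Theorem \ref{thm:column} applies.
\end{proof}

\subsection{The Stable Limit}

Let $\widetilde\Omega=\Omega[-p(p-1)]$, a complex in degrees $\geq 0$. The convergence of $\widetilde\Omega^r$ to $P$ is due to Abel--Hogancamp \cite{AH17}, in the spirit of Rozansky \cite{Roz14}. We include a proof of the form we need.

\begin{proposition}\label{prop:stable}
For each odd $d$, we have $\Phi(\widetilde\Omega^r\delta)^d=0$ for all sufficiently large $r$.
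\end{proposition}

\begin{proof}
Let $\Delta$ be the minimal complex of the half twist, shifted so that $\Delta^2\simeq\widetilde\Omega$. It lies in degrees $\geq 0$, and its term in degree zero is $B_{w_0}$ \cite[Theorem 6.9]{EW14}. Suppose $Y$ lies in degrees $\geq e$ and $B_{w_0}Y\simeq 0$. Then $\Delta Y\simeq\Delta^{\geq 1}Y$, which lies in degrees $\geq e+1$. Moreover $B_{w_0}\Delta Y\simeq B_{w_0}Y\simeq 0$. Starting from the cone $Z$ of Theorem \ref{thm:AH}, we find that $\widetilde\Omega^rZ$ is equivalent to a complex in degrees $\geq 2r-1$.

The definition of $\Phi$ makes sense for complexes that are bounded below. Since $\delta$ and $\chi_{M,N}$ are bounded, we obtain
\[
\Phi(\widetilde\Omega^r\delta)^d\cong\Phi(\widetilde\Omega^rP\delta)^d\qquad(r\gg 0).
\]
Filter $P$ by degree in the $u_i$. Sufficiently deep terms of this filtration do not affect homology in degree $d$. The subquotients of $\widetilde\Omega^rP\delta$ are sums of even shifts of $\Omega^rL\delta\sim L\delta\Omega^r$, which is even by Proposition \ref{prop:shuffle}(2).
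\end{proof}

\section{Tame Patterns}\label{sec:tame}

\subsection{Lifting Even Classes}\label{sec:lifting}

The pattern $R$ is even, by Proposition \ref{prop:shuffle} with $l=1$.

\begin{definition}
Let $E(X)\subset\Phi(X)^{\ev}$ be the span of the images of $\Phi(R)$ under all morphisms $R\to X$ of even homological degree. We call $X$ \textit{tame} if $h(X)$ is even and $E(X)=\Phi(X)^{\ev}$.
\end{definition}

No condition is imposed on $\Phi(X)^{\odd}$. By Lemma \ref{lem:basic}(1), tameness depends only on the class of $X$ under $\sim$.

\begin{lemma}\label{lem:lift}
Let $X'\to X\to X''$ be a distinguished triangle.
\begin{enumerate}
\item If $h(X')$ is even, then $E(X)\to E(X'')$ is onto.
\item If $h(X')$ is even and $X''$ is tame, then $\Phi(X)^{\ev}$ is spanned by $E(X)$ and the image of $\Phi(X')^{\ev}$.
\item If $X'$ and $X''$ are tame, so is $X$.
\item If $X'$ is even, $X$ is tame and $h(X'')$ is even, then $X''$ is tame.
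\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction to lifting an even morphism $R\to X''$ to $X$ lies in $h(X')^{\odd}$. This gives (1). Statement (2) follows from (1) and exactness at $\Phi(X)$, and (3) follows from (2). In (4), the map $\Phi(X)^{\ev}\to\Phi(X'')^{\ev}$ is onto because $\Phi(X')^{\odd}=0$.
\end{proof}

The next lemma lets us add a crossing to a tame pattern.

\begin{lemma}\label{lem:stabilize}
Let $j<p$ and $X\in\KK_j$. If $X$ is tame, and both $X$ and $X\sigma_j^{-2}$ are even, then $X\sigma_j$ is tame.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_j$ and $B=B_j$. The space $h(X\sigma)$ is even by \eqref{eq:markov}. So it suffices to show that $\iota\colon\Phi(X)\to\Phi(X\sigma)^{\ev}$ is onto. Let $z\in\Phi(X\sigma)^{\ev}$.

\textbf{Step 1.} Tensoring $a$ with $\sigma^{-2}$, and then with $\sigma$, gives triangles
\[
\sigma^{-2}[2]\longrightarrow R\xrightarrow{\ \pi_0\ }C,\qquad
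\sigma^{-1}[2]\xrightarrow{\ a'\ }\sigma\xrightarrow{\ \pi\ }C\sigma,
\]
where $CB\simeq 0$. We have $\pi\iota=(\mathrm{id}_C\otimes\iota)\pi_0$, and $\mathrm{id}_C\otimes\iota$ is an equivalence. Since $X\sigma^{-2}$ is even, $\pi_0$ maps $\Phi(X)$ onto $\Phi(XC)^{\ev}$. Hence $\pi z=\pi\iota z_0$ for some $z_0$, and so
\[
z=\iota z_0+a'z_1
\]
for some $z_1$.

\textbf{Step 2.} Let $\psi\colon\sigma\to\sigma^{-1}[2]$ be the chain map given by the identity of $B$ in degree $-1$. Clearly $\psi\iota=0$. The only component of $a'$ is an endomorphism of $B$ whose composite with $\mathrm{unzip}$ vanishes. It is therefore multiplication by a polynomial divisible by $x_{j+1}-x_{j+1}'$, and the same is true of $\psi a'$. Since $X$ is the identity on strand $j+1$, Lemma \ref{lem:basic}(3) gives $\psi a'z_1=0$. Thus $\psi z=0$.

\textbf{Step 3.} Let $D=(R\xrightarrow{\mathrm{unzip}\circ\mathrm{zip}}\underline{R})$. The pair $(\mathrm{zip},\mathrm{id})$ is a chain map $D\to\sigma$. Cancelling the identity in its cone gives a distinguished triangle $D\to\sigma\xrightarrow{\pm\psi}\sigma^{-1}[2]$. By Step 2, $z$ comes from $\Phi(XD)^{\ev}$. Since $X$ is even, this space is the image of $\Phi(X)$ under the inclusion $R\to D$. The composite $R\to D\to\sigma$ is $\iota$.
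\end{proof}

\subsection{Even Patterns on Four Strands}

For the rest of this section $p=4$. For $X,Y,Z\in\KK_2$ we write
\[
\br{X,Y,Z}:=X_{(1)}Y_{(2)}Z_{(3)},
\]
and an integer entry $j$ stands for $\sigma_1^j$. Thus $\delta=\br{1,1,1}$. If two of the entries are braids, conjugation by the half twist followed by a cyclic rotation gives $\br{X,Y,Z}\sim\br{Z,Y,X}$. When only evenness or tameness is at issue, we freely replace the terms of a triangle by equivalent ones under $\sim$.

We record three consequences of the braid relations. If $Y$ is $K$ or a braid, then $Y_{(2)}\simeq(\sigma_2\sigma_1)^{-1}Y_{(1)}\sigma_2\sigma_1$, and so
\begin{equation}\label{eq:middle}
\br{1,Y,j}\sim Y_{(1)}\,\sigma_2\sigma_1\sigma_3^j\sigma_2^{-1}.
\end{equation}
Next, multiply \eqref{eq:JM} for $l=2$ on the right by $\sigma_2^{-1}\sigma_1^{-1}\sigma_3^j\sigma_2^{-1}$ or by $\sigma_2^{-1}\sigma_3^j$. Since $J_3\sigma_2^{-1}=\sigma_2\sigma_1^2$, we obtain triangles
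\begin{gather}
K\sigma_2^{-1}\sigma_1^{-1}\sigma_3^j\sigma_2^{-1}\longrightarrow\br{1,K,j}\longrightarrow K_3\sigma_3^j,\label{eq:t1}\\
\br{K,-1,j}\longrightarrow\br{K,1,j}\longrightarrow K_3\sigma_3^j.\label{eq:t2}
\end{gather}

\begin{lemma}\label{lem:even}
The following patterns are even.
\begin{enumerate}
\item For $j\in\{0,-1,-2\}$, the patterns $K_3\sigma_3^j$, $\br{K,\pm1,j}$, $\br{1,K,j}$ and $\br{1,\pm1,j}$.
\item The braids $\sigma_1^j$ for $j\geq -2$, $\sigma_1\sigma_2^{-2}$ and $J_3$.
\item The patterns $\Omega^rK_3\sigma_3^{-1}$ for $r\geq 0$. Moreover, $\Omega K_3\sigma_3^{-1}\sim K_3\sigma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathrm{Sh}_3=\{1,\sigma_3\}$ and
\[
\mathrm{Sh}_1=\{1,\ \sigma_1,\ \sigma_2\sigma_1,\ \sigma_3\sigma_2\sigma_1\},\qquad
\mathrm{Sh}_2\supset\{1,\ \sigma_2,\ \sigma_1\sigma_2,\ \sigma_3\sigma_2,\ \sigma_3\sigma_1\sigma_2\}.
\]

(1) Each pattern in the following table is conjugate to $K_l(\bar\nu\mu)^{-1}$ for the listed pair $(\bar\nu,\mu)$. So it is even by Proposition \ref{prop:shuffle}.
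\[
\begin{array}{c|c|c|c|c}
\text{pattern}&l&j=0&j=-1&j=-2\\ \hline
\br{-1,-1,j}&1&(1,\sigma_2\sigma_1)&(1,\sigma_3\sigma_2\sigma_1)&(\sigma_1,\sigma_3\sigma_2\sigma_1)\\
\br{K,-1,j}&2&(1,\sigma_2)&(1,\sigma_3\sigma_2)&(\sigma_2,\sigma_3\sigma_2)\\
K\sigma_2^{-1}\sigma_1^{-1}\sigma_3^j\sigma_2^{-1}&2&(\sigma_2,\sigma_1\sigma_2)&(\sigma_2,\sigma_3\sigma_1\sigma_2)&(\sigma_2\sigma_3,\sigma_3\sigma_1\sigma_2)\\
K_3\sigma_3^j&3&(1,1)&(1,\sigma_3)&(\sigma_3,\sigma_3)
\end{array}
\]
Then $\br{1,K,j}$ and $\br{K,1,j}$ are even by \eqref{eq:t1} and \eqref{eq:t2}. By \eqref{eq:K}, $\br{1,-1,j}$ is an extension of $\br{-1,-1,j}$ and $\br{K,-1,j}$. Likewise $\br{1,1,j}$ is an extension of $\br{1,-1,j}$ and $\br{1,K,j}$.

(2) Proposition \ref{prop:shuffle} applies to $\sigma_1^{-2}$, $\sigma_1^{-1}$, $K$, $K\sigma_2^{-2}$ and $\sigma_1^{-1}\sigma_2^{-2}\sim(\sigma_1\sigma_2\sigma_1)^{-1}$. With \eqref{eq:K}, this handles $\sigma_1^j$ and $\sigma_1\sigma_2^{-2}$. The braid $J_3\sim\sigma_1^2\sigma_2^2$ is an extension of $\sigma_2^2\sim\sigma_1^2$ and $K\sigma_2^2$. Since $\sigma_2^2=J_3\sigma_1\sigma_2^{-2}\sigma_1^{-1}$, the triangle \eqref{eq:JM} shows that $K\sigma_2^2$ is an extension of $K\sigma_2^{-2}$ and $K_3$.

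(3) We have $\Omega K_3\simeq K_3J_4$ and $\Omega K_4\simeq K_4$. So $\Omega^rK_3\sigma_3^{-1}$ is an iterated extension of $K_3\sigma_3^{-1}$ and $r$ copies of the even pattern $K_4$. The last claim follows from $J_4\sigma_3^{-1}=\sigma_3J_3$.
\end{proof}

\subsection{Full Twists}

We call $X$ \textit{stably tame} if $\Omega^rX$ is tame for all $r\geq 0$.

\begin{proposition}\label{prop:stably}
The five patterns
\[
\br{K,1,1},\qquad\br{K,1,S},\qquad K_3\sigma_3,\qquad K_3S_{(3)},\qquad K_4
\]
are stably tame, and so is $\Omega\br{K,-1,-1}$.
\end{proposition}

\begin{proof}
We first show that the five patterns are tame. All evenness hypotheses below are supplied by Lemma \ref{lem:even}.

The pattern $R$ is tame. By Lemma \ref{lem:stabilize}, so are $\sigma_1$ and $\sigma_1\sigma_2=\br{1,1,0}$. We now apply Lemma \ref{lem:lift}(4) to the following triangles, in order:
\[
\begin{array}{rcccl}
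\br{1,1,-2}&\longrightarrow&\br{1,1,0}&\longrightarrow&\br{1,1,K}\sim\br{K,1,1},\\
\br{1,-1,0}&\longrightarrow&\br{1,1,0}&\longrightarrow&\br{1,K,0}\sim\br{K,1,0},\\
\br{K,-1,0}&\longrightarrow&\br{K,1,0}&\longrightarrow&K_3,\\
K_3\sigma_3^{-1}&\longrightarrow&K_3\sigma_3&\longrightarrow&K_4,\\
K_3\sigma_3^{-1}&\longrightarrow&K_3\sigma_3&\longrightarrow&K_3S_{(3)},\\
\br{K,1,-1}&\longrightarrow&\br{K,1,1}&\longrightarrow&\br{K,1,S}.
\end{array}
\]
These come from \eqref{eq:K}, \eqref{eq:K}, \eqref{eq:t2}, \eqref{eq:JM}, \eqref{eq:S} and \eqref{eq:S}. After the third row, we use Lemma \ref{lem:stabilize} to pass from $K_3$ to $K_3\sigma_3$. We must check that $h$ of each third term is even. In every row but the first, $h$ of the first term vanishes by \eqref{eq:markov}. For the first row, \eqref{eq:K} and \eqref{eq:markov} give $h(\br{1,1,K})\cong h(\delta)\cong\QQ[x_1]$.

Let $\mathcal{T}$ be the smallest class that contains $0$ and the five patterns, and is closed under $\sim$ and extensions. Its members are tame by Lemma \ref{lem:lift}(3). It remains to show that $\Omega$ takes each of the five patterns, and also $\br{K,-1,-1}$, into $\mathcal{T}$.

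We have $\Omega K_4\simeq K_4$. For $Z\in\{\sigma_1,S\}$, the pattern $\Omega K_3Z_{(3)}$ is an extension of $K_3Z_{(3)}$ and $K_4Z_{(3)}$. The latter is $K_4$ or $0$. This settles the last three of the five patterns.

For the other two, use $\Omega K\simeq KJ_3J_4$, $J_4\sigma_2=\sigma_2J_4$ and $KJ_4\simeq\sigma_3KJ_3\sigma_3$. Two applications of \eqref{eq:JM} give triangles
\begin{gather}
KJ_4\sigma_2Z_{(3)}\longrightarrow\Omega\br{K,1,Z}\longrightarrow\Omega K_3Z_{(3)},\notag\\
\sigma_3^2K\sigma_2Z_{(3)}\longrightarrow KJ_4\sigma_2Z_{(3)}\longrightarrow\sigma_3K_3\sigma_3\sigma_2Z_{(3)}.\label{eq:t3}
\end{gather}
Since $\sigma_3\sigma_2Z_{(3)}\simeq Z_{(2)}\sigma_3\sigma_2$, the last term of \eqref{eq:t3} vanishes if $Z=S$. If $Z$ is any braid, it is $\sim K_3\sigma_3\sigma_2\sigma_3\sim K_3\sigma_3$. The first term of \eqref{eq:t3} is $\sim\br{K,1,Z\sigma_1^2}$. For $Z=S$ this is $\sim\br{K,1,S}$. For $Z=\sigma_1$ it is $\br{K,1,3}$, an extension of $\br{K,1,1}$ and $\br{K,1,S}$ by \eqref{eq:S}. Thus $\Omega\mathcal{T}\subset\mathcal{T}$.

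Finally,
\[
\Omega\br{K,-1,-1}\simeq KJ_4\sigma_2\sigma_1^2\sigma_3^{-1}\sim KJ_4\sigma_2\sigma_3^{-1}.
\]
By \eqref{eq:t3} with $Z=\sigma_1^{-1}$, this is an extension of $\br{K,1,1}$ and $K_3\sigma_3$.
\end{proof}

\subsection{A Second Source of Classes}

Two further families of patterns will occur, for which we do not prove tameness. Put
\[
\tau=\chi_{2,2}=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad\rho=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}.
\]
By \eqref{eq:middle}, we have $K\rho\sim\br{1,K,-1}$ and $\sigma_1^{\pm1}\rho\sim\br{1,\pm1,-1}$. These three patterns are even by Lemma \ref{lem:even}, and $h(K\rho)=0$ by \eqref{eq:markov}.

\begin{lemma}\label{lem:phi}
Let $Y=\Omega^rK\tau$ or $Y=\Omega^{r+1}K\rho$, with $r\geq 0$. There is a morphism $\phi\colon K\rho\to Y$ of even degree whose cone is tame and even. In particular, $\Phi(Y)$ and $h(Y)$ are even.
\end{lemma}

\begin{proof}
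We construct morphisms of even degree
\[
K\rho\longrightarrow K\tau\longrightarrow\Omega K\tau^{-1}\longrightarrow\Omega K\rho
\]
whose cones are tame and even, and remain so after multiplication by any power $\Omega^r$, $r\geq 0$. Composing twists of these maps gives $\phi$, whose cone is an iterated extension of their cones. The braid identities used here are proved in Lemma \ref{lem:braids}.

Since $\tau=\sigma_3^{-1}J_3\sigma_3\rho$, the first map comes from \eqref{eq:JM}. Its cone is $\sigma_3^{-1}K_3\sigma_3\rho$. This is $\sim K_3\sigma_3$, because $\sigma_3\rho\sigma_3^{-1}\in Br_3\,\sigma_3\,Br_3$. Since $\rho=J_3\tau^{-1}$, the third map also comes from \eqref{eq:JM}. Its cone is $\Omega K_3\tau^{-1}\sim\Omega K_3\sigma_3^{-1}\sim K_3\sigma_3$. In both cases Proposition \ref{prop:stably} and Lemma \ref{lem:even}(3) apply.

Since $\Omega K\tau^{-1}\simeq K\sigma_3^2\tau$, we may take the second map to be induced by $b\colon R\to\sigma_3^2$. Its cone is built from shifts of $KB_3\tau\simeq K\tau B_1$. Both $\Phi$ and $h$ vanish on $\Omega^rK\tau B_1\simeq K\Omega^r\tau B_1$, by Lemma \ref{lem:basic}(2), the trace property, and $B_1K\simeq 0$.
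\end{proof}

\begin{proposition}\label{prop:second}
Let $\beta_-\to\beta_+\to Y$ be one of the following instances of \eqref{eq:K}, with $r\geq 0$:
\begin{gather*}
\Omega^r\sigma_1\tau\longrightarrow\Omega^r\sigma_1^3\tau\longrightarrow\Omega^rK\tau,\\
\Omega^{r+1}\sigma_1^{-1}\rho\longrightarrow\Omega^{r+1}\sigma_1\rho\longrightarrow\Omega^{r+1}K\rho.
\end{gather*}
If $h(\beta_-)$ is even, then $\Phi(\beta_+)^{\ev}\to\Phi(Y)^{\ev}$ is onto.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:phi} and \ref{lem:lift}(2), $\Phi(Y)^{\ev}$ is spanned by $E(Y)$ and the image of $\phi$. The classes in $E(Y)$ lift to $\beta_+$ by Lemma \ref{lem:lift}(1).

Since $\sigma_1^{-1}\rho$ and $K\rho$ are even, the map $\pi\colon\sigma_1\rho\to K\rho$ of \eqref{eq:K} is surjective on $\Phi$. So it suffices to lift the morphism $\phi\pi\colon\sigma_1\rho\to Y$ to $\beta_+$. The obstruction is a morphism $\sigma_1\rho\to\beta_-$ of odd degree, that is, an odd element of $h(\beta_-(\sigma_1\rho)^{-1})$. The braid $\beta_-(\sigma_1\rho)^{-1}$ is conjugate to $\Omega^rJ_3$ in the first case, and equals $\Omega^{r+1}\sigma_1^{-2}$ in the second.

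Lemma \ref{lem:even}(2) holds for every pair $(m,n)$. With Lemma \ref{lem:basic}(4), it shows that $h$ of these braids is even whenever the power of $\Omega$ is positive. The remaining braid $J_3\sim\sigma_1^2\sigma_2^2$ is an extension of $\sigma_1^2$ and $\sigma_1^2K_{(2)}$. By \eqref{eq:K} and \eqref{eq:markov}, $h(\sigma_1^2K_{(2)})\cong h(\sigma_1^2\sigma_2)$. Both pieces therefore have even $h$, by \eqref{eq:markov} and the computation of $h(\sigma_1^2)$ in \S\ref{sec:rouquier}.
\end{proof}

\section{Applications to Link Homology}\label{sec:applications}

\subsection{Two and Three Strands}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p\leq 3$]
For $p=2$, the patterns $\sigma_1^{-1}$ and $K$ are even by Proposition \ref{prop:shuffle}. By \eqref{eq:K}, so is $\sigma_1^s$ for every odd $s\geq -1$.

Let $p=3$. The patterns $\sigma_1^{-1}\sigma_2^{-1}\sim\delta^{-1}$, $K\sigma_2^{-1}$ and $K_3$ are even by Proposition \ref{prop:shuffle}. Since $\Omega K\simeq KJ_3$, the triangle \eqref{eq:JM} shows that $\Omega^rK\sigma_2^{-1}$ is even for all $r\geq 0$. Consider the crossing changes
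\[
\sigma_1^{-1}\sigma_2^{-1}\longrightarrow\sigma_1\sigma_2^{-1}\longrightarrow\sigma_1\sigma_2=\delta\longrightarrow\sigma_1^3\sigma_2\sim\delta^2=\Omega\delta^{-1}.
\]
Their cones are $K\sigma_2^{-1}$, $\sigma_1K_{(2)}$ and $K\sigma_2$. The last two are $\sim\Omega K\sigma_2^{-1}$. Multiplying by powers of $\Omega=\delta^3$, we see inductively that $\delta^s$ is even for all $s\geq -1$ prime to $3$.
\end{proof}

\subsection{Four Strands}

Let $p=4$. Each row of the following table is an instance $\beta_i[2]\to\beta_{i+1}\to Y_i$ of \eqref{eq:K}.
\[
\begin{array}{c|c|c|c}
i&\beta_i&\beta_{i+1}&Y_i\\ \hline
0&\br{1,1,1}&\br{3,1,1}&\br{K,1,1}\\
1&\sigma_1\tau&\sigma_1^3\tau&K\tau\\
2&\Omega\br{-3,-1,-1}&\Omega\br{-1,-1,-1}&\Omega\br{K,-1,-1}\\
3&\Omega\br{-1,-1,-1}&\Omega\br{1,-1,-1}&\Omega\br{K,-1,-1}\\
4&\Omega\sigma_1^{-1}\rho&\Omega\sigma_1\rho&\Omega K\rho\\
5&\Omega\br{1,1,-1}&\Omega\br{1,1,1}&\Omega\br{1,1,K}
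\end{array}
\]
By Lemma \ref{lem:braids} and \eqref{eq:middle}, the two entries listed for each of $\beta_1,\dots,\beta_5$ are conjugate braids. Since $\beta_6=\Omega\beta_0$, we may extend the table to all $i\geq 0$ by $\beta_{i+6}=\Omega\beta_i$ and $Y_{i+6}=\Omega Y_i$.

\begin{theorem}\label{thm:four}
Every $\beta_i$ with $i\geq 0$ is even.
\end{theorem}

\begin{proof}
If $i\equiv 0,2,3,5 \pmod 6$, then $Y_i$ is tame by Proposition \ref{prop:stably}. If $i\equiv 1,4\pmod 6$, then Lemma \ref{lem:phi} applies to $Y_i$. In either case $h(Y_i)$ is even. Since $h(\beta_0)\cong\QQ[x_1]$, induction shows that $h(\beta_i)$ is even for all $i$.

The map $\Phi(\beta_{i+1})^{\ev}\to\Phi(Y_i)^{\ev}$ is therefore onto, by Lemma \ref{lem:lift}(1) in the first case and by Proposition \ref{prop:second} in the second. For every odd $d$, the long exact sequence gives an injection
\[
\Phi(\beta_i)^d\hookrightarrow\Phi(\beta_{i+1})^{d-2}.
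\]
Composing these, we obtain for every $r$ with $6r\geq i$ an injection
\[
\Phi(\beta_i)^d\hookrightarrow\Phi(\Omega^r\delta)^{d-2(6r-i)}=\Phi(\widetilde\Omega^r\delta)^{d+2i}.
\]
The degree $d+2i$ is odd and does not depend on $r$. By Proposition \ref{prop:stable}, the target vanishes for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=4$]
The pattern $\delta^{-1}\sim\br{-1,-1,-1}$ is even by Proposition \ref{prop:shuffle}. For $r\geq 0$ we have $\delta^{4r+1}=\beta_{6r}$ and $\delta^{4r+3}\sim\beta_{6r+3}$.
\end{proof}

\begin{remark}\label{rem:effective}
Let $t$ record homological degree, and set
\[
\mathcal{P}(X)=\sum_{d\text{ even}}t^d\big(\dim\Phi(X)^d-\dim\Phi(X)^{d-1}\big),
\]
where dimensions are graded by quantum and Hochschild degree. For even $X$ this is the Poincar\'e series. It is additive on any triangle whose connecting map vanishes on even classes. We have shown that this is the case for the triangles in the table above, and for those used in Lemmas \ref{lem:even} and \ref{lem:phi} and Proposition \ref{prop:stably}. Once grading shifts are restored, these triangles write $\mathcal{P}(\beta_i)$ as a linear combination of the series computed in \cite{HM19}, with Laurent polynomial coefficients.
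\end{remark}

\subsection{Algebraic Knots}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
We recall the description of algebraic knots from \cite{EN85}. Choose coordinates in which the singularity has Newton pairs $(p_1,s_1),\dots,(p_g,s_g)$ with $p_i\geq 2$, $s_i\geq 1$, $\gcd(p_i,s_i)=1$ and $s_1>p_1$. Its multiplicity is $p_1\cdots p_g$. Its link is obtained from the unknot by taking $(p_i,a_i)$-cables in succession, where $a_1=s_1$ and $a_{i+1}=p_{i+1}p_ia_i+s_{i+1}$. Thus $s_{i+1}$ measures the twisting relative to the framing given by the previous cabling torus.

Suppose that $p_1\cdots p_g\leq 9$. If $g=1$, the link is a torus knot, which is parity by \cite{Mel22}. If $g=2$, then $p_2\leq 4$ and Theorem \ref{thm:main} applies.

Otherwise $g=3$ and $p_1=p_2=p_3=2$. Write $s_2=2r+1$. The double of the pattern $\sigma_1^{s_2}$ along its cabling torus is $\delta^{2s_2}=\Omega^r\sigma_1^2\tau\in Br_4$. The link is therefore the satellite of $T(2,s_1)$ with pattern $\Omega^r\sigma_1^{s_3+2}\tau$. Since $s_3$ is odd, \eqref{eq:K} expresses this pattern as an iterated extension of $\Omega^r\sigma_1\tau=\beta_{6r+1}$ and copies of $\Omega^rK\tau$. These are even by Theorem \ref{thm:four} and Lemma \ref{lem:phi}.
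\end{proof}

\appendix
\section{Identities in the Four Strand Braid Group}\label{app:braids}

We use the standard relations $\tau\sigma_1=\sigma_3\tau$, $\tau\sigma_3=\sigma_1\tau$, $\delta\sigma_1=\sigma_2\delta$ and
\[
\Omega=\delta^4=\sigma_1^2J_4J_3=\sigma_1^2\sigma_3^2\tau^2 .
\]

\begin{lemma}\label{lem:braids}
The following hold in $Br_4$.
\begin{enumerate}
\item $\delta^2=\sigma_1^2\tau$.
\item $\rho=J_3\tau^{-1}$ and $\tau=\sigma_3^{-1}J_3\sigma_3\rho$.
\item $\sigma_3\rho\sigma_3^{-1}\in Br_3\,\sigma_3\,Br_3$.
\item $\sigma_1\tau$ is conjugate to $\br{3,1,1}$, and $\sigma_1^3\tau$ is conjugate to $\Omega\br{-3,-1,-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\delta^2=\sigma_1\tau\sigma_3=\sigma_1^2\tau$.

(2) The first identity is immediate from the definitions. Comparing the two expressions for $\Omega$ gives $\tau^2=\sigma_3^{-2}J_4J_3=\sigma_3^{-1}J_3\sigma_3J_3$. Now multiply on the right by $\tau^{-1}$.

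(3) By (2), $\sigma_3\rho\sigma_3^{-1}=J_3^{-1}\sigma_3\tau\sigma_3^{-1}=J_3^{-1}\sigma_1^{-1}\tau\sigma_1$, and $\tau\in Br_3\,\sigma_3\,Br_3$.

(4) The braid $\sigma_1\tau=\delta\sigma_1\sigma_2$ is conjugate to $\sigma_2\delta\sigma_1=\delta\sigma_1^2$, and hence to $\br{3,1,1}$. Its inverse is then conjugate to $\br{-3,-1,-1}$. Finally, $\Omega(\sigma_1\tau)^{-1}=\sigma_1^2\sigma_3^2\tau\sigma_1^{-1}=\sigma_1^2\tau\sigma_1$, which is conjugate to $\sigma_1^3\tau$.
\end{proof}

\end{document}
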